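\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Cand}{\mathsf{Cand}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\D}{\Diamond}

\title{The inevitability of iterated reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}. Primary 03F40; Secondary 03F30, 03F45.}

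\begin{document}

\begin{abstract}
At every level of the arithmetical hierarchy, natural theories seem to line up with iterated reflection principles. We prove a statement to this effect about all recursive monotone operators of bounded complexity. Along a single sequence of arbitrarily strong true sentences, any finitely many such operators satisfy the same relations, from any given finite list of provability and reflection relations, as suitable Boolean combinations of iterated reflection principles. It follows that a problem in the style of Post's Problem has a uniform solution exactly when iterated reflection solves it, and that this is decidable.
\end{abstract}

\maketitle

\section{Introduction}

By G\"odel's second incompleteness theorem, a sound theory can be strengthened by adding its consistency statement. It can be strengthened further by adding reflection principles of increasing logical complexity, and these steps can be iterated and combined. The resulting theories are pre-well-ordered by consistency strength \cite{ignatiev, bek04}. Theories in general are not, since self-reference produces incomparable and intermediate theories at every level of the arithmetical hierarchy. The theories that arise in practice behave like the first kind, and explaining why is a well known problem \cite{frw, walshsurvey}. As Pakhomov and Lazar \cite{pl} point out, once a family of theories generated by reflection is known to be pre-well-ordered, what remains is to understand how nearly it exhausts the natural theories.

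Martin's Conjecture suggests how to make such a question precise. One studies operators that apply uniformly to all objects, in place of individual natural objects. For the Turing degrees, Slaman and Steel \cite{ss} showed that every increasing order-preserving Borel function agrees on a cone with an iterate of the jump.

Montalb\'an and Walsh \cite{mw} brought this approach to proof theory. Fix a sound, elementarily axiomatized extension $T$ of $\mathsf{EA}$ in the language of arithmetic. An \emph{operator} is a function from sentences to sentences. An operator $\fg$ is \emph{monotone} if $T\vdash\varphi\to\psi$ implies $T\vdash\fg(\varphi)\to\fg(\psi)$. It is \emph{bounded} if, for some $k$, all of its values are $\Pi_k$. A \emph{true cone} is a set $\{\varphi: T+\varphi\vdash\theta\}$ where $\theta$ is true.

In \cite{mw} it is shown that no recursive monotone operator sends every consistent $\varphi$ strictly between $\varphi$ and $\varphi\wedge\Con_T(\varphi)$. It is also shown there that a recursive monotone $\Pi_1$ operator lying below a transfinite iterate $\Con_T^\alpha$ agrees with some iterate at some sentence. Walsh \cite{note} then proved the following dichotomy.

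\begin{theorem}[Walsh]
If $\fg$ is recursive, monotone and bounded, then either $T+\varphi\vdash\fg(\varphi)$ on a true cone, or $T+\varphi+\fg(\varphi)\vdash\Con_T(\varphi)$ on a true cone.
\end{theorem}

He conjectured that this was the first step of a classification: a non-constant recursive monotone $\Pi_1$ operator below $\Con_T^\alpha$ should agree with some $\Con_T^\beta$ on a true cone. Later he refuted the conjecture \cite{evitable}.

\begin{theorem}[Walsh]\label{evitable}
There is a recursive monotone $\Pi_1$ operator $\fg$ such that, over $T+\varphi$, the sentence $\fg(\varphi)$ is equivalent to $\Con_T(\varphi)$ for arbitrarily strong true $\varphi$, and to $\Con^2_T(\varphi)$ for arbitrarily strong true $\varphi$.
\end{theorem}

In this paper we show that there is a classification nonetheless. It covers operators of every arithmetical complexity, with no bound on their strength, and its models are the iterated reflection principles.

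Let $T_n$ be $T$ together with all true $\Pi_n$ sentences, with $T_0=T$. Let $\Prv_n$ be the usual provability predicate for $T_n$, and let $\Con_n(\varphi)$ be $\neg\Prv_n(\neg\varphi)$. Thus $\Con_0$ is $\Con_T$, and $\Con_n(\varphi)$ is equivalent to uniform $\Pi_{n+1}$ reflection for $T+\varphi$.

\emph{Modal formulas} are built from $\top$ and variables $p_1,p_2,\dots$ using the connectives and unary symbols $\D_0,\D_1,\dots$. We write $\Box_n$ for $\neg\D_n\neg$. Given operators $\vec\fg=\fg_1,\dots,\fg_m$, each modal formula $A$ in $p_1,\dots,p_m$ defines an operator $A^{\vec\fg}$. The definition commutes with $\top$ and the connectives, and
$$p_j^{\vec\fg}(\varphi):=\fg_j(\varphi),\qquad (\D_nA)^{\vec\fg}(\varphi):=\Con_n\big(\varphi\wedge A^{\vec\fg}(\varphi)\big).$$
In particular, $(\Box_nA)^{\vec\fg}(\varphi)$ is true just in case $T_n+\varphi\vdash A^{\vec\fg}(\varphi)$. So modal formulas can express that the values of the operators imply one another, are independent, are equiconsistent, prove reflection for one another, and so on.

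A \emph{reflection term} is a modal formula without variables, and we identify it with the operator it defines. For instance, $\D_0\D_0\top$ is $\Con_T^2$. By \cite{ignatiev}, every reflection term is equivalent to a Boolean combination of iterated reflection principles $\D_{n_1}\cdots\D_{n_l}\top$. An operator is \emph{tame} if it has the form $A^{\vec\fg}$ where each $\fg_j$ is recursive, monotone and bounded. The tame operators include the recursive monotone bounded operators and the reflection terms.

A \emph{cofinal sequence} is a sequence of true sentences $\varphi_0,\varphi_1,\dots$ such that, over $T$, each $\varphi_{i+1}$ implies $\varphi_i$ and every true sentence follows from some $\varphi_i$. ``Almost all'' means ``all but finitely many.'' In \textsection\ref{secmain} we prove our main theorem.

\begin{theorem}\label{main}
There is a cofinal sequence $(\varphi_i)$ with the following property. Let $\fg_1,\dots,\fg_m$ be tame operators and let $\Gamma$ be a finite set of modal formulas in $p_1,\dots,p_m$. Then there are reflection terms $F_1,\dots,F_m$ such that, for almost all $i$ and all $A\in\Gamma$,
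$$\mathbb N\vDash A^{\vec\fg}(\varphi_i)\iff\mathbb N\vDash A^{\vec F}(\varphi_i).$$
\end{theorem}

In \textsection\ref{seccons} we draw two kinds of consequences. The first concerns cones. A modal formula can be read as a construction problem. For example,
\begin{equation}\label{post}\tag{$\mathrm{Post}_n$}
\Box_n(\D_n\top\to p)\wedge\neg\Box_np\wedge\neg\Box_n(p\to\D_n\top)
\end{equation}
asks for a sentence strictly between $\top$ and $\Con_n(\varphi)$ over $T_n+\varphi$. Say that $A$ is \emph{uniformly solvable} if there are tame operators $\vec\fg$ such that $A^{\vec\fg}(\varphi)$ is true for all true $\varphi$ in some true cone. The results of \cite{mw, note} rule out monotone solutions to particular problems of this kind, such as $(\mathrm{Post}_0)$. The next theorem settles all of them.

\begin{theorem}\label{uniform}
A modal formula $A$ is uniformly solvable if and only if there are reflection terms $\vec F$ such that $A^{\vec F}(\varphi)$ is true for every true $\varphi$. The set of uniformly solvable formulas is decidable.
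\end{theorem}

The second consequence is linearity at all levels of the arithmetical hierarchy at once.

\begin{theorem}\label{trichotomy}
The sequence in Theorem \ref{main} can be taken to satisfy the following. For all tame $\ff$ and $\fg$ and every $n$, one of these alternatives holds at $\varphi=\varphi_i$ for almost all $i$:
\begin{enumerate}
\item $T_n+\varphi+\ff(\varphi)\vdash\Con_n(\varphi\wedge\fg(\varphi))$.
\item $T_n+\varphi+\fg(\varphi)\vdash\Con_n(\varphi\wedge\ff(\varphi))$.
\item $T_n+\varphi+\ff(\varphi)$ and $T_n+\varphi+\fg(\varphi)$ have the same $\Pi_{n+1}$ theorems.
\end{enumerate}
\end{theorem}

It follows, for instance, that sound theories produced by tame operators along this sequence eventually have comparable classes of provably recursive functions. It also follows that every finitely generated family of recursive monotone operators, bounded or not, is pre-well-ordered by $n$-consistency strength, for every $n$.

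An operator is \emph{extensional} if it respects $T$-provable equivalence. Shavrukov and Visser \cite{sv} found a recursive extensional operator strictly between the identity and consistency. Its values have unbounded complexity. In \textsection\ref{secmono} we show that extensionality cannot replace monotonicity in our results even for bounded operators.

\begin{theorem}\label{extensional}
There are a recursive, extensional, bounded operator $\fg$ and a modal formula $E$ such that $E^{\fg}(\varphi)$ is true for every true $\varphi$, yet $E$ is not uniformly solvable.
\end{theorem}

The proof of Theorem \ref{main} has an arithmetical half and a modal half. The arithmetical half, Proposition \ref{arith}, is the main new step. It combines a maximality argument with L\"ob's theorem. The sentences it produces are disjunctions of a false sentence and a true one, as are those used in \cite{mw}. The modal half, Proposition \ref{modal}, is a variant of work of Aguilera and Pakhomov \cite{ap}. Extending a result of Icard and Joosten \cite{ij}, they used hereditarily linear frames to determine the logic of closed substitutions in Japaridze's logic $\mathsf{GLP}$. Our paths of types are a way of presenting such frames. We need a version about truth in $\mathbb N$, so we prove it directly.

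Theorem \ref{main} does not restore the conjecture of \cite{note}. By Theorem \ref{evitable}, the cofinal sequence cannot be replaced by a true cone. Also, the terms $\vec F$ may depend on $\Gamma$, and we do not claim that $\fg_j(\varphi_i)$ is provably equivalent to $F_j(\varphi_i)$. This allows a long finite iteration to stand in for a transfinite one. Corollary \ref{literal} gives a case in which provable equivalence does follow. We leave two strengthenings open.

\begin{question}
Does Theorem \ref{main} hold for recursive monotone operators that are not bounded? When the $\fg_j$ are monotone, can the $F_j$ be built from $\top,\bot,\wedge,\vee$ and the $\D_n$ alone?
\end{question}

\section{The main theorem}\label{secmain}

We use the following standard facts; see \cite{bek05}. We omit corner quotes, and in complexity calculations we identify $T$-provably equivalent formulas.
\begin{enumerate}[(P1)]
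\item If $T\vdash\chi$ then $T\vdash\Prv_n(\chi)$. Moreover, $T$ proves that $\Prv_n$ is closed under modus ponens, and $T\vdash\Prv_n(\chi)\to\Prv_{n+1}(\chi)$.
\item $\Prv_n(x)$ is $\Sigma_{n+1}$, and $T\vdash\sigma\to\Prv_n(\sigma)$ for every $\Sigma_{n+1}$ sentence $\sigma$.
\item $T\vdash\Con_n(\chi)\to\Con_n(\chi\wedge\neg\Con_n(\chi))$.
\end{enumerate}
From (P1) and (P2) we get:
\begin{enumerate}[(P1)]
\setcounter{enumi}{3}
\item If $\pi$ is $\Pi_{n+1}$ and $T+\chi\vdash\pi$, then $T+\Con_n(\chi)\vdash\pi$. If $\sigma$ is $\Sigma_{n+1}$, then $T+\sigma+\Con_n(\chi)\vdash\Con_n(\sigma\wedge\chi)$.
\end{enumerate}
Since $T$ is sound, $\Con_n(\chi)$ is true whenever $\chi$ is. Every true $\Sigma_{n+1}$ sentence is provable in $T_n$.

\subsection{Linear types}

From now on $\Gamma$ denotes a finite set of modal formulas that is closed under subformulas.

\begin{definition}
An \emph{atom} of $\Gamma$ is a member of $\Gamma$ that is a variable or has the form $\D_kA$. A \emph{type} is a set of atoms. A type $u$ determines a truth value for every $A\in\Gamma$ by propositional logic, and we write $u\vDash A$ if that value is true. We put
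\begin{align*}
\Gamma[k]&:=\{A:\D_kA\in\Gamma\},\\
u[k]&:=\{A:\D_kA\in u\},\\
u^+[k]&:=u[k]\cup\{A\in\Gamma[k]:u\vDash A\}.
\end{align*}
The type $u$ is \emph{reflexive} if $u^+[k]=u[k]$ for all $k$. Given operators $\vec\fg$, the \emph{type of a sentence} $\varphi$ with respect to $(\vec\fg,\Gamma)$ is the set $t(\varphi)$ of atoms $A$ for which $A^{\vec\fg}(\varphi)$ is true.
\end{definition}

The type of a true sentence is reflexive. Indeed, if $\varphi$ and $A^{\vec\fg}(\varphi)$ are true, then so is $\Con_k(\varphi\wedge A^{\vec\fg}(\varphi))$.

\begin{definition}
For types $u$ and $v$, write $u\to_nv$ if:
\begin{enumerate}[(i)]
\item $v[k]=u[k]=u^+[k]$ for $k<n$;
\item $v[n]=u^+[n]$;
\item $v[k]=\emptyset$ for $k>n$.
\end{enumerate}
A \emph{path} is a sequence $u_0\to_{n_1}u_1\to_{n_2}\cdots\to_{n_r}u_r$, with $r\geq0$, in which $u_0$ contains only variables. A type is \emph{linear} if it is the last member of a path.
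\end{definition}

Whether $v$ is linear depends only on the sets $v[k]$, and not on which variables belong to $v$.

Given $n_1,\dots,n_r$ and $0\leq i<j\leq r$, put
$$d(i,j)=d(j,i):=\min\{n_{i+1},\dots,n_j\}.$$
Put $d(i,i):=\infty$ for every $i\leq r$.

\begin{lemma}\label{path}
Let $u_0\to_{n_1}\cdots\to_{n_r}u_r$ be a path and let $A\in\Gamma[k]$.
\begin{enumerate}[(a)]
\item If $d(j,l)>k$ then $u_j[k]=u_l[k]$.
\item $A\in u_j[k]$ if and only if $u_i\vDash A$ for some $i<j$ with $d(i,j)\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from clause (i). Part (b) follows by induction on $j$: we have $u_0[k]=\emptyset$, and for $j>0$ the set $u_j[k]$ equals $u_{j-1}^+[k]$ if $k\leq n_j$ and is empty otherwise.
\end{proof}

\subsection{True sentences of linear type}

\begin{proposition}\label{arith}
Let $\fg_1,\dots,\fg_m$ be recursive, monotone and bounded, and fix $\Gamma$. For every true $\theta$ there is a true $\varphi$ such that $T+\varphi\vdash\theta$ and the type of $\varphi$ with respect to $(\vec\fg,\Gamma)$ is linear.
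\end{proposition}

We will single out certain sentences of linear type, the \emph{candidates}, which prove that their own type is linear and in a certain sense maximal. Among the candidates that are refutable from true sentences of a fixed complexity, we take one, $\delta$, whose type is as large as possible. We then use L\"ob's theorem to show that adding a suitable true disjunct to $\delta$ leaves its type unchanged.

\begin{proof}
We write $A(\chi)$ for $A^{\vec\fg}(\chi)$. For each atom $A$, the operator $\chi\mapsto A(\chi)$ is recursive and bounded. By combining a formula that represents it in $T$ with a partial truth predicate, we obtain a formula $\widehat A(x)$ such that
$$T\vdash\widehat A(\chi)\leftrightarrow A(\chi)\quad\text{for every sentence }\chi.$$
Fix $N\geq1$ such that each $\widehat A$ is $\Pi_N$. There are only finitely many types. So the conditions $t(x)=u$, $t(x)=t(y)$ and $|t(x)|\leq|t(y)|$ are expressed by Boolean combinations of the formulas $\widehat A$. The same holds for
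$$\Lin(x):=\bigvee\{t(x)=u: u\text{ is a linear type}\}.$$
All of these formulas are $\Sigma_{N+1}$.

By the fixed point lemma there is a formula $\Max(y)$ such that
$$T\vdash\Max(y)\leftrightarrow\forall x\Big(\Cand(x)\wedge\Prv_N(x\to y)\to|t(x)|\leq|t(y)|\Big),$$
where $\Cand(x)$ abbreviates
$$x\text{ is a sentence}\ \wedge\ \Lin(x)\ \wedge\ \Prv_0\big(x\to\theta\wedge\Lin(\dot x)\wedge\Max(\dot x)\big).$$
This is legitimate because $\Max$ enters $\Cand$ only through its G\"odel number. For the same reason, $\Cand$ is $\Sigma_{N+1}$. Call a sentence $\chi$ a \emph{candidate} if $\Cand(\chi)$ is true. That is, $t(\chi)$ is linear and
$$T+\chi\vdash\theta\wedge\Lin(\chi)\wedge\Max(\chi).$$

The type of $\bot$ contains only variables, so $\bot$ is a candidate. Among the candidates that are refutable in $T_N$, choose $\delta$ with $|t(\delta)|$ as large as possible. Let $s$ be the type of $\delta$ in the standard model. Note that $s$ is linear.

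Let $\psi$ be the conjunction of the following true sentences:
\begin{enumerate}[(a)]
\item $\theta$, and the sentence $t(\delta)=s$;
\item a true $\Pi_N$ sentence $\pi$ such that $T+\pi\vdash\neg\delta$;
\item for each atom $\D_kA\notin s$, a true $\Pi_k$ sentence $\pi_{k,A}$ such that $$T+\pi_{k,A}\vdash\neg(\D_kA)(\delta).$$
\end{enumerate}
The sentences in (c) exist because $\neg(\D_kA)(\delta)$ is true and $\Sigma_{k+1}$. For $k=0$ we take $\pi_{k,A}$ to be $\top$. Apply the fixed point lemma again to obtain $\gamma$ with
$$T\vdash\gamma\leftrightarrow\psi\wedge\forall x\Big(\Cand(x)\wedge\Prv_N(x\to\delta\vee\gamma)\to|t(x)|\leq|s|\Big),$$
and put $\varphi:=\delta\vee\gamma$.

\begin{claim}\label{c1}
$\gamma$ is true, and hence so is $\varphi$.
\end{claim}

Suppose not. Since $\psi$ is true, there is a sentence $\chi$ such that
$$\Cand(\chi)\wedge\Prv_N(\chi\to\delta\vee\gamma)\wedge|t(\chi)|>|s|$$
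is true. The displayed sentence is $\Sigma_{N+1}$, so $T_N$ proves it, and therefore $T_N\vdash\neg\gamma$. We also have $T_N\vdash\neg\delta$ and $T_N\vdash\chi\to\delta\vee\gamma$. So $\chi$ is a candidate that is refutable in $T_N$, and $|t(\chi)|>|s|$. This contradicts the choice of $\delta$ and proves Claim \ref{c1}.

\begin{claim}\label{c2}
$T+\varphi$ proves $\theta$, $\Lin(\delta)$, and
\begin{equation}\label{dagger}\tag{$\dagger$}
\forall x\Big(\Cand(x)\wedge\Prv_N(x\to\varphi)\to|t(x)|\leq|t(\delta)|\Big).
\end{equation}
\end{claim}

The theory $T+\gamma$ proves all three sentences, because it proves $\theta$ and $t(\delta)=s$, and $s$ is linear. Now reason in $T+\delta$. Since $\delta$ is a candidate, we have $\theta$, $\Lin(\delta)$ and $\Max(\delta)$. By (b) we have $\neg\pi$, so $\Prv_N(\neg\pi)$ by (P2). Since $\gamma$ implies $\pi$, we get $\Prv_N(\neg\gamma)$ and thus $\Prv_N(\varphi\to\delta)$. So $\Prv_N(x\to\varphi)$ implies $\Prv_N(x\to\delta)$ for all $x$, and \eqref{dagger} follows from $\Max(\delta)$. This proves Claim \ref{c2}.

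Let $S$ be the sentence
$$\varphi\to t(\varphi)=t(\delta).$$
By Claim \ref{c2}, $T+S+\varphi\vdash\theta\wedge\Lin(\varphi)\wedge\Max(\varphi)$. So, by (P1) and the definition of $\Cand$,
\begin{equation}\label{star}\tag{$\star$}
T+\Prv_0(S)+\Lin(\varphi)\vdash\Cand(\varphi).
\end{equation}

We will show that $T+\Prv_0(S)\vdash S$. Let $M$ be a model of $T+\Prv_0(S)+\varphi$. Let $u$ and $v$ be the types such that $M\vDash t(\delta)=u$ and $M\vDash t(\varphi)=v$. We must show that $u=v$. By Claim \ref{c2}, $u$ is linear.

\begin{claim}\label{c3}
If $M\vDash\neg\Con_k(\gamma)$, then $v[k]=u[k]$. If $M\vDash\Con_k(\gamma)$, then $u[k]=s[k]$ and $v[k]=s^+[k]$. Moreover, $u\subseteq v$.
\end{claim}

Let $A\in\Gamma[k]$. Over $T+S$, the sentence $\varphi\wedge A(\varphi)$ is equivalent to
$$\big(\delta\wedge A(\delta)\big)\vee\big(\gamma\wedge A(\delta)\big).$$
By (a), the second disjunct is equivalent to $\gamma$ if $s\vDash A$, and to $\bot$ otherwise. Since $M\vDash\Prv_0(S)$, and $\Con_k$ distributes over disjunction, it follows that
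\begin{equation}\label{ddagger}\tag{$\ddagger$}
A\in v[k]\iff A\in u[k]\ \text{ or }\ \big(s\vDash A\text{ and }M\vDash\Con_k(\gamma)\big).
\end{equation}
This gives the first assertion.

Suppose that $M\vDash\Con_k(\gamma)$. By (P4), $M$ satisfies every $\Pi_{k+1}$ theorem of $T+\gamma$. If $A\in s[k]$, then $(\D_kA)(\delta)$ is such a theorem by (a), so $A\in u[k]$. If $A\notin s[k]$, then $\pi_{k,A}$ is such a theorem by (c), so $A\notin u[k]$. Hence $u[k]=s[k]$, and \eqref{ddagger} gives $v[k]=s^+[k]$.

Finally, $u[k]\subseteq v[k]$ for all $k$ by \eqref{ddagger}. Since $T\vdash\delta\to\varphi$ and the $\fg_j$ are monotone, every variable in $u$ also belongs to $v$. This proves Claim \ref{c3}.

\begin{claim}\label{c4}
$v$ is linear.
\end{claim}

If $v[k]=u[k]$ for all $k$, then $v$ is linear because $u$ is. Otherwise let $n$ be least such that $v[n]\neq u[n]$. We show that $s\to_nv$, which suffices because $s$ is linear.

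By Claim \ref{c3}, $M\vDash\Con_n(\gamma)$, and so $M\vDash\Con_k(\gamma)$ for all $k\leq n$. Thus $u[k]=s[k]$ and $v[k]=s^+[k]$ for all $k\leq n$. For $k<n$ we also have $v[k]=u[k]$. This verifies clauses (i) and (ii) of the definition of $s\to_nv$.

For clause (iii), take $A\in v[n]\setminus u[n]$. The sentence
$$\sigma:=(\D_nA)(\varphi)\wedge\neg(\D_nA)(\delta)$$
is $\Sigma_{n+2}$ and holds in $M$, so $M\vDash\Prv_{n+1}(\sigma)$. Since $\sigma$ implies $t(\varphi)\neq t(\delta)$, we have $T+S+\sigma\vdash\neg\varphi$. Hence $M\vDash\Prv_{n+1}(\neg\varphi)$, and therefore $v[k]=\emptyset$ for all $k>n$. This proves Claim \ref{c4}.

By Claim \ref{c4} and \eqref{star}, $M\vDash\Cand(\varphi)$. Taking $x=\varphi$ in \eqref{dagger} gives $|v|\leq|u|$. Since $u\subseteq v$, we conclude that $u=v$.

We have shown that $T+\Prv_0(S)\vdash S$. By L\"ob's theorem $T\vdash S$, so $S$ is true. Since $\varphi$ is true, its type in the standard model is the linear type $s$. By Claim \ref{c2}, $T+\varphi\vdash\theta$.
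\end{proof}

We now pass to tame operators and to a single sequence.

\begin{lemma}\label{sequence}
There is a cofinal sequence $(\varphi_i)$ such that, for all tame $\vec\fh$ and all $\Gamma$, the type of $\varphi_i$ with respect to $(\vec\fh,\Gamma)$ is eventually constant, and its eventual value is linear and reflexive.
\end{lemma}

\begin{proof}
First consider one pair $(\vec\fh,\Gamma)$. Write $\fh_j=B_j^{\vec\fg}$, where $\vec\fg$ is a list of recursive monotone bounded operators. For $A\in\Gamma$, let $A^*$ be the result of substituting $B_j$ for each $p_j$, so that $A^{\vec\fh}=(A^*)^{\vec\fg}$. Let $\Gamma'$ be any finite set that is closed under subformulas and contains every $A^*$.

For a type $w$ of $\Gamma'$, let $w_*$ be the set of atoms $A$ of $\Gamma$ with $w\vDash A^*$. Then $w_*\vDash A$ if and only if $w\vDash A^*$, for all $A\in\Gamma$. So for $A\in\Gamma[k]$,
$$A\in w_*[k]\iff A^*\in w[k],\qquad A\in(w_*)^+[k]\iff A^*\in w^+[k].$$
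Hence $w\mapsto w_*$ sends paths to paths. It also sends the type of any sentence with respect to $(\vec\fg,\Gamma')$ to its type with respect to $(\vec\fh,\Gamma)$. So the latter is linear whenever the former is.

A single pair $(\vec\fg,\Gamma')$ serves in this way for any finitely many pairs $(\vec\fh,\Gamma)$. There are only countably many such pairs, so we can enumerate them, and we can also enumerate the true sentences. By Proposition \ref{arith}, we can choose a true $\varphi_i$ that implies the first $i$ true sentences and all earlier $\varphi_j$, and that has linear type with respect to each of the first $i$ pairs. Each pair has finitely many types, so along a diagonal subsequence the type for each pair is eventually constant. These types are reflexive because the $\varphi_i$ are true.
\end{proof}

\subsection{Realizing linear types by reflection terms}

For a reflection term $F$, write $\vdash F$ if $T\vdash F(\varphi)$ for every $\varphi$. The following laws are immediate from (P1)--(P4).
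\begin{enumerate}[(L1)]
\item Each $\D_n$ preserves implications and distributes over finite disjunctions.
\item $\vdash\D_kF\to\D_nF$ for $k\geq n$, and $\vdash\D_n\D_nF\to\D_nF$.
\item $\vdash\D_nF\to\D_n(F\wedge\neg\D_nF)$.
\item If $k>n$ and $H$ is a Boolean combination of $\top$ and terms $\D_nG$, then $\vdash\D_k(H\wedge F)\leftrightarrow H\wedge\D_kF$.
\end{enumerate}

\begin{lemma}\label{partition}
For all $n_1,\dots,n_r$ there are reflection terms $P_0,\dots,P_r$ such that:
\begin{enumerate}
\item $\vdash\bigvee_jP_j$, and $\vdash\neg(P_i\wedge P_j)$ for $i\neq j$.
\item $P_r(\varphi)$ is true for every true $\varphi$.
\item If $i<j$ and $d(i,j)\geq k$, then $\vdash P_j\to\D_kP_i$.
\item For all $i,j,k$, either $\vdash P_j\to\neg\D_kP_i$, or there is an $l$ such that $d(j,l)>k$, $d(i,l)\geq k$, and either $i<l$ or $i=l=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ take $P_0:=\top$.

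Suppose $r>0$, and let $n:=\min\{n_1,\dots,n_r\}$. Cut $\{0,\dots,r\}$ between $j-1$ and $j$ whenever $n_j=n$. This gives consecutive intervals $I_0,\dots,I_q$ with $q\geq1$. We have $d(i,j)>n$ when $i$ and $j$ lie in the same interval, and $d(i,j)=n$ otherwise. Let $e_a:=\max I_a$. The induction hypothesis gives terms $Q_j$, for $j\in I_a$, that satisfy (1)--(4) on $I_a$ with $e_a$ in place of $r$. Define
$$H_0:=\top,\qquad H_{a+1}:=\D_n(H_a\wedge Q_{e_a})\ \text{ for }a<q,\qquad H_{q+1}:=\bot,$$
and for $j\in I_a$ put
$$P_j:=H_a\wedge\neg H_{a+1}\wedge Q_j.$$

By (L2), $\vdash\D_nH_a\to H_a$, and so $\vdash H_{a+1}\to H_a$. This gives (1). If $\varphi$ is true, then $H_a(\varphi)$ is true for each $a\leq q$, by induction on $a$. This gives (2). For the remaining items, let $i\in I_b$ and $j\in I_a$.

In (3) we may assume that $k=d(i,j)$, by (L2). If $a=b$, then $k>n$, and we apply the induction hypothesis and (L4). If $b<a$, then $k=n$ and $\vdash P_j\to H_{b+1}$. By (L3), $\vdash H_{b+1}\to\D_nP_{e_b}$. If $i=e_b$ we are done. Otherwise $\vdash P_{e_b}\to\D_nP_i$ by the case already treated, and we finish with (L2).

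In (4), if $k<n$ we can take $l=r$. So assume $k\geq n$.

\textbf{Case 1:} $b>a$. Then $\D_kP_i$ implies $\D_nH_b$, hence $H_b$, hence $\neg P_j$.

\textbf{Case 2:} $b<a$. If $k=n$, take $l=j$. If $k>n$, then $\D_kP_i$ implies $\neg H_{b+1}$ by (L4), hence $\neg P_j$.

\textbf{Case 3:} $b=a$. If $i=e_a$ and $a<q$, then $\D_kP_i$ implies $H_{a+1}$, hence $\neg P_j$. Otherwise, apply (4) to the interval $I_a$. If $\vdash Q_j\to\neg\D_kQ_i$, then $\vdash P_j\to\neg\D_kP_i$. If not, we obtain $l\in I_a$ with $d(j,l)>k$, $d(i,l)\geq k$, and either $i<l$ or $i=l=e_a$. In the last case $a=q$, so $e_a=r$.
\end{proof}

\begin{proposition}\label{modal}
For every linear reflexive type $u$ there are reflection terms $\vec F$ such that every true sentence has type $u$ with respect to $(\vec F,\Gamma)$.
\end{proposition}

\begin{proof}
Take a path $u_0\to_{n_1}\cdots\to_{n_r}u_r=u$, and take $P_0,\dots,P_r$ from Lemma \ref{partition}. For each variable $p_h$ put
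$$F_h:=\bigvee\{P_j:p_h\in u_j\}.$$
We show by induction on $A\in\Gamma$ that
$$\vdash A^{\vec F}\leftrightarrow\bigvee\{P_j:u_j\vDash A\}.$$
The proposition then follows from items (1) and (2) of the lemma.

The cases of $\top$, variables and connectives follow from item (1). Consider $\D_kA$. By the induction hypothesis and (L1),
$$\vdash(\D_kA)^{\vec F}\leftrightarrow\bigvee\{\D_kP_i:u_i\vDash A\}.$$
If $A\in u_j[k]$, then $P_j$ implies the right side, by Lemma \ref{path}(b) and item (3).

Now suppose that $A\notin u_j[k]$ and $u_i\vDash A$. We need $\vdash P_j\to\neg\D_kP_i$. If this fails, take $l$ as in item (4). If $i<l$, then $A\in u_l[k]$ by Lemma \ref{path}(b). If $i=l=r$, then $A\in u_l[k]$ because $u_r$ is reflexive. Either way $A\in u_j[k]$ by Lemma \ref{path}(a), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sequence from Lemma \ref{sequence}. Given tame $\vec\fg$ and a finite set of modal formulas, let $\Gamma$ be its closure under subformulas. Almost all $\varphi_i$ have the same linear reflexive type $u$ with respect to $(\vec\fg,\Gamma)$. By Proposition \ref{modal}, there are reflection terms $\vec F$ such that every $\varphi_i$ has type $u$ with respect to $(\vec F,\Gamma)$.
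\end{proof}

\section{Uniform solutions and linearity}\label{seccons}

Throughout this section, $(\varphi_i)$ is the sequence from Lemma \ref{sequence}. We begin with a more explicit form of Theorem \ref{uniform}.

\begin{theorem}\label{uniform2}
Let $A$ be a modal formula and let $\Gamma$ be its set of subformulas. The following conditions are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item $A$ is uniformly solvable.
\item Some linear reflexive type satisfies $A$.
\item There are reflection terms $\vec F$ such that $A^{\vec F}(\varphi)$ is true for every true $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every true cone contains almost all $\varphi_i$, so (1) implies (2) by Lemma \ref{sequence}. Proposition \ref{modal} shows that (2) implies (3). Reflection terms are tame, so (3) implies (1). There are finitely many types, and $\to_n$ is the same relation for all $n$ larger than the indices of the modalities in $A$. So (2) is a reachability problem in a finite graph that can be computed from $A$.
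\end{proof}

From the point of view of one modality, a linear type is the top of a finite chain.

\begin{lemma}\label{chain}
For every linear type $u$ and every $n$, there are types $w_0,\dots,w_l$ with $w_l=u$ such that, for all $j\leq l$ and $A\in\Gamma[n]$,
$$w_j\vDash\D_nA\iff w_i\vDash A\text{ for some }i<j.$$
\end{lemma}

\begin{proof}
Take a path ending in $u=u_r$, and keep the members $u_j$ with $d(j,r)\geq n$. For such $j$ and for $i<j$, we have $d(i,j)\geq n$ if and only if $d(i,r)\geq n$. Now apply Lemma \ref{path}(b).
\end{proof}

For example, \eqref{post} is not uniformly solvable for any $n$. Suppose that $w_l$ satisfied it. Only $w_0$ falsifies $\D_n\top$. So the first two conjuncts would give $w_0\vDash\neg p$, and the third would give $w_0\vDash p$.

\begin{proof}[Proof of Theorem \ref{trichotomy}]
Let $p$ and $q$ be variables standing for $\ff$ and $\fg$. Put $p^\circ:=p\wedge\neg\D_np$ and $q^\circ:=q\wedge\neg\D_nq$. We first check that every linear type satisfies
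$$\Box_n(p\to\D_nq)\ \vee\ \Box_n(q\to\D_np)\ \vee\ \Box_n(p^\circ\leftrightarrow q^\circ).$$
Take $w_0,\dots,w_l$ as in Lemma \ref{chain}. Let $a$ and $b$ be the least indices below $l$ at which $p$ and $q$ respectively hold, with value $l$ if there is no such index. If $b<a$, then $w_l$ satisfies the first disjunct. If $a<b$, it satisfies the second. If $a=b$, it satisfies the third.

By Lemma \ref{sequence}, one fixed disjunct is true at $\varphi=\varphi_i$ for almost all $i$. The first two disjuncts are alternatives (1) and (2). Suppose the third is true. Put $\alpha:=\varphi\wedge\ff(\varphi)$ and $\beta:=\varphi\wedge\fg(\varphi)$, and write $\chi^\circ$ for $\chi\wedge\neg\Con_n(\chi)$. Then $T_n\vdash\alpha^\circ\leftrightarrow\beta^\circ$. To obtain alternative (3), it is enough to see that $T_n+\chi^\circ$ is always $\Pi_{n+1}$ conservative over $T_n+\chi$.

This is a standard argument, going back to Kreisel for $n=0$. By (P4), for any sentence $\xi$ and any $\Pi_{n+1}$ sentence $\rho$,
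\begin{equation}\label{oplus}\tag{$\oplus$}
T_n+\xi\vdash\rho\quad\text{implies}\quad T_n+\Con_n(\xi)\vdash\rho.
\end{equation}
So if $T_n+\chi+\neg\Con_n(\chi)\vdash\rho$, then $T_n+\Con_n(\chi)\vdash\rho$ by (P3) and \eqref{oplus}. Arguing by cases, $T_n+\chi\vdash\rho$.
\end{proof}

By \eqref{oplus}, in each alternative of Theorem \ref{trichotomy} one of the two theories proves all the $\Pi_{n+1}$ theorems of the other. Adding true $\Pi_1$ axioms to a sound theory does not change its provably recursive functions. So the case $n=1$ gives a statement about $T$ itself.

\begin{corollary}
Let $\ff$ and $\fg$ be tame operators that send true sentences to true sentences. For almost all $i$, the classes of provably recursive functions of $T+\varphi_i+\ff(\varphi_i)$ and $T+\varphi_i+\fg(\varphi_i)$ are comparable under inclusion.
\end{corollary}

For finite iterates, the conjecture of \cite{note} holds along our sequence, and it does so at every level. Write $\D_n^j\top$ for $\D_n\cdots\D_n\top$ with $j$ occurrences of $\D_n$.

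\begin{corollary}\label{literal}
Let $\fg$ be recursive and monotone with $\Pi_{n+1}$ values. Suppose that $T_n+\varphi+(\D_n^k\top)(\varphi)\vdash\fg(\varphi)$ for all $\varphi$. Then there is a $j\leq k$ such that, for almost all $i$,
$$T_n+\varphi_i\vdash\fg(\varphi_i)\leftrightarrow(\D_n^j\top)(\varphi_i).$$
\end{corollary}

\begin{proof}
Work over $T_n+\varphi_i$ for large $i$, and put $C_j:=(\D_n^j\top)(\varphi_i)$. Each $C_{j+1}$ implies $C_j$. The converse fails by (P3), since $\varphi_i\wedge C_j$ is true. So there is a largest $j$ such that $\fg(\varphi_i)$ implies $C_j$, and $j\leq k$. By Lemma \ref{sequence}, $j$ is eventually independent of $i$.

Apply Theorem \ref{trichotomy} to $\fg$ and $\D_n^j\top$. By the choice of $j$, $\fg(\varphi_i)$ does not imply $C_{j+1}$. Nor does $C_j$ imply $\Con_n(\varphi_i\wedge\fg(\varphi_i))$, since by (P4) that sentence implies $C_{j+1}$. So the two sentences have the same $\Pi_{n+1}$ consequences. Both are $\Pi_{n+1}$, so they are equivalent.
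\end{proof}

Comparisons of $n$-consistency strength need no bound on complexity. For recursive monotone $\ff$ and $\fg$, write $\ff\leq_n\fg$ if, for almost all $i$,
$$T_n+\varphi_i\vdash\Con_n(\varphi_i\wedge\fg(\varphi_i))\to\Con_n(\varphi_i\wedge\ff(\varphi_i)).$$
The family \emph{generated by} $\fg_1,\dots,\fg_m$ is the least family of operators that contains the identity, is closed under pointwise conjunction, and contains each operator $\varphi\mapsto\fh(\varphi)\wedge\fg_j(\fh(\varphi))$ whenever it contains $\fh$.

\begin{corollary}\label{pwo}
For every $n$, the relation $\leq_n$ is a linear pre-order on the recursive monotone operators. It pre-well-orders the family generated by any finitely many of them.
\end{corollary}

\begin{proof}
The operators $\varphi\mapsto\Con_n(\varphi\wedge\ff(\varphi))$ and $\varphi\mapsto\Con_n(\varphi\wedge\fg(\varphi))$ are recursive and monotone, with $\Pi_{n+1}$ values. By Theorem \ref{trichotomy} and \eqref{oplus}, one of them implies the other over $T_n+\varphi_i$ for almost all $i$.

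For the second assertion, write $\fh\trianglelefteq\fh'$ if $T\vdash\fh'(\varphi)\to\fh(\varphi)$ for all $\varphi$. Each generating operation preserves $\trianglelefteq$, and its value lies above its arguments. By Higman's theorem \cite{higman}, a finitely generated algebra with finitely many operations of this kind is well-quasi-ordered. So any infinite sequence from the family has terms $\fh_a\trianglelefteq\fh_b$ with $a<b$. Then $\fh_a\leq_n\fh_b$, so the sequence is not strictly descending.
\end{proof}

\begin{remark}
Finite generation cannot be dropped. Let $\prec$ be an elementary presentation of an ill-founded linear order with no arithmetical descending sequence \cite{harrison}. Define iterates by the usual fixed point,
$$T\vdash\Con_T^a(\varphi)\leftrightarrow\forall b\prec a\ \Con_T(\varphi\wedge\Con_T^b(\varphi)).$$
These operators are monotone, since the proof by reflexive induction in \cite[\textsection2]{evitable} does not use well-foundedness. For true $\varphi$, the set of $a$ with $\Con_T^a(\varphi)$ false is arithmetical and has no least element, so it is empty. By the second incompleteness theorem, a $\prec$-descending sequence therefore gives a strictly $\leq_0$-descending sequence of operators.
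\end{remark}

Finally, we identify the provability logic of tame operators. The logic $\mathsf{GLP.3}$ extends $\mathsf{GLP}$ by the linearity axioms
$$\Box_n(\Box_nA\to B)\vee\Box_n(\Box_nB\wedge B\to A).$$
We use two known results. First, a formula is a theorem of $\mathsf{GLP.3}$ if and only if all of its variable-free substitution instances are theorems of $\mathsf{GLP}$ \cite{ap}. Second, for a reflection term $F$ and a true $\varphi$, we have $T+\varphi\vdash F(\varphi)$ if and only if $F$ is a theorem of $\mathsf{GLP}$ \cite{ignatiev, bek05}.

\begin{corollary}
$A$ is a theorem of $\mathsf{GLP.3}$ if and only if, for all tame $\vec\fg$, we have $T+\varphi_i\vdash A^{\vec\fg}(\varphi_i)$ for almost all $i$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the formula $\Box_0A$. It shows that the condition holds for all tame operators if and only if it holds for all reflection terms. By the two results just quoted, the latter is equivalent to provability in $\mathsf{GLP.3}$.
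\end{proof}

\section{Monotonicity is a necessary condition}\label{secmono}

Monotonicity was used only once in the proof of Proposition \ref{arith}, at the end of Claim \ref{c3}. We now show that extensionality would not suffice. The reason is that $T_1$ can identify the least member of any $T$-provable equivalence class. So, modulo true $\Pi_1$ sentences, Rosser's construction can be made extensional.

\begin{proof}[Proof of Theorem \ref{extensional}]
Let
$$E:=\D_1(\neg\D_1\top\wedge p)\wedge\D_1(\neg\D_1\top\wedge\neg p).$$
In a chain given by Lemma \ref{chain} for $n=1$, only $w_0$ satisfies $\neg\D_1\top$. So no linear type satisfies $E$, and by Theorem \ref{uniform2}, $E$ is not uniformly solvable.

Let $\mathsf{Prf}(y,z)$ be a $\Pi_1$ formula saying that $y$ codes a proof of $z$ from $T$ and a true $\Pi_1$ sentence. By the fixed point lemma, choose $R(x)$ such that
$$T\vdash R(x)\leftrightarrow\forall y\Big(\mathsf{Prf}\big(y,x\to R(\dot x)\big)\to\exists z<y\ \mathsf{Prf}\big(z,x\to\neg R(\dot x)\big)\Big).$$
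The theory $T_1$ correctly decides every numerical instance of $\mathsf{Prf}$. So Rosser's argument shows that $R(\xi)$ is independent of $T_1+\xi$ whenever that theory is consistent.

Write $\chi^\circ$ for $\chi\wedge\neg\Con_1(\chi)$. Let $\mathsf{Least}(x,y)$ say that $y$ is the least G\"odel number of a sentence such that $\Prv_0(x\leftrightarrow y)$. Define
$$\fg(\varphi):=\exists y\big(\mathsf{Least}(\varphi,y)\wedge R(y^\circ)\big).$$
The values of $\fg$ are numerical instances of one formula, which we may put in prenex form. So $\fg$ is recursive and bounded. If $T\vdash\varphi\leftrightarrow\psi$, then
$$T\vdash\forall y\big(\mathsf{Least}(\varphi,y)\leftrightarrow\mathsf{Least}(\psi,y)\big),$$
so $\fg$ is extensional.

Let $\varphi$ be true, and let $\chi$ be the least sentence that is $T$-provably equivalent to it. Then $\mathsf{Least}(\varphi,\chi)$ is a true $\Sigma_2$ sentence, and $T$ proves that at most one $y$ satisfies $\mathsf{Least}(\varphi,y)$. Hence
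$$T_1\vdash\fg(\varphi)\leftrightarrow R(\chi^\circ).$$
We have $T\vdash\chi^\circ\leftrightarrow\varphi^\circ$, and $T_1+\varphi^\circ$ is consistent by (P3). So $\fg(\varphi)$ is independent of $T_1+\varphi^\circ$. This says exactly that $E^{\fg}(\varphi)$ is true.
\end{proof}

\end{document}
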